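\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bpsi}{\bar\psi{}}
\newcommand{\bth}{\bar\theta{}}
\newcommand{\bP}{\overline P{}}
\newcommand{\bQ}{\overline Q{}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\me}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf Symmetries, uniqueness and spectrum of $N=4$\\[4pt]
supersymmetric mechanics on K\"ahler cosets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}\noindent
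We find all compact K\"ahler cosets $G/K$, with $G$ simple, on which the standard $N=4$ supersymmetric mechanics can be coupled to the background $K$ gauge field. They are exactly the Hermitian symmetric spaces; in particular, $Sp(k+1)/U(1)\times Sp(k)$ is excluded. On each of them, every unitary representation of the non-compact dual of $G$ gives a $G$-invariant model whose quantum Hamiltonian is the difference of two Casimir operators. Except on $\CP^n$, supersymmetry alone forces this form. On $\CP^n$ it does so once the Hamiltonian is invariant. We obtain the spectrum, its degeneracies and the supersymmetric vacua for every irreducible isospin representation.
\end{abstract}

\section{Introduction}

A one-dimensional sigma model with a K\"ahler target has $N=4$ supersymmetry \cite{Z,BN}, and its quantum supercharges are the Dolbeault operators and their adjoints \cite{FKS}. A coset target $G/K$ also carries a distinguished gauge field, the $K$-connection. On $\CP^n$ this field underlies the quantum Hall effect of Karabali and Nair \cite{KN}. The bosonic monopole problem on Grassmannians was recently revisited in \cite{BK}.

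The two structures are not easy to combine. A constant Abelian field deforms the $N=4$ Poincar\'e superalgebra to $su(2|1)$ \cite{INSS}. Bellucci, Krivonos and Sutulin \cite{BKS} found that on $\CP^n$ the undeformed algebra survives if the $u(n)$ isospin currents are completed to $su(1,n)$. Bellucci, Kozyrev, Krivonos and Sutulin \cite{BKKS} then proved that this classical system is $SU(n+1)$ invariant and that its Hamiltonian is built from two Casimir operators. They also proposed looking for similar systems on $Sp(k+1)/U(1)\times Sp(k)$. The case $n=1$ appeared in \cite{BKKS1}, and an $su(2|1)$ deformation of its pseudo-sphere version was quantized in \cite{Sid}. To our knowledge, the model has not been extended to other compact cosets or quantized for $n>1$.

Here we treat all compact K\"ahler cosets of simple groups, directly in the quantum theory, and prove three results.
\begin{enumerate}
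\item The invariance and the two-Casimir formula of \cite{BKKS} hold on every Hermitian symmetric space, the exceptional ones included, with no quantum corrections.
\item No other coset admits such an interaction. On symmetric spaces other than $\CP^n$, supersymmetry by itself implies both the $G$ invariance and the isospin algebra. On $\CP^n$ with $n\geq2$ the same follows from $U(n)$ invariance of the Hamiltonian. We fix only the terms of the supercharges that contain momenta, and make no Ansatz for the rest.
\item The models are exactly solvable, and their degeneracies are explained by hidden integrals of motion. Supersymmetry is unbroken precisely when the isospin representation is a Vogan--Zuckerman module.
\end{enumerate}

Several ingredients are known. The closure conditions of Section 3.2 are the Hitchin--Simpson, or $tt^*$, equations \cite{Hit,Sim,CV}. Simpson showed that they imply the K\"ahler identities, and Sonner and Tong \cite{ST} derived them from the supersymmetry of matrix-valued Lagrangians. The algebraic identity behind the Casimir formula is Kuga's lemma \cite[Ch.~II]{BW}. It is normally applied to finite-dimensional flat bundles over quotients of the non-compact space, whereas here the finite- and infinite-dimensional representations exchange roles. The classification of unitary modules with cohomology is taken from \cite{VZ,V}. Homogeneous Higgs bundles on Hermitian symmetric spaces were studied in \cite{BR}, where the invariance of the Higgs field is assumed.

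Section 2 fixes the notation in the bosonic case. Section 3 gives the general $N=4$ interaction and constructs the models. Section 4 proves the converse statements, and Section 5 solves the quantum problem. The Conclusion summarizes the results and their limits.

\section{Preliminaries: Bosonic $G/K$ mechanics and its symmetries}

\subsection{Bosonic $G/K$ model: coset approach}

Let $G$ be a compact, simply connected, simple group, and let $K\neq G$ be the centralizer of a torus. We give $M=G/K$ an invariant K\"ahler structure and put $n=\dim_{\mathbb C}M$. The complexified Lie algebra splits as
\begin{equation}
\fg=\fk\oplus\fp,\qquad \fp=\fp^+\oplus\fp^- ,
\end{equation}
where the holomorphic tangent space $\fp^+$ is spanned by the positive root vectors not lying in $\fk$. The antilinear conjugation is defined by $X^\dagger=-X$ on the Lie algebra of $G$. We normalize the invariant form so that long roots have $(\alpha,\alpha)=2$, and choose
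\begin{equation}
E_{-\alpha}=E_\alpha^\dagger,\qquad (E_\alpha,E_{-\alpha})=1,\qquad h_\alpha=[E_\alpha,E_{-\alpha}].
\end{equation}
Then $\mu(h_\alpha)=(\mu,\alpha)$ for every weight $\mu$. We will use the standard fact that the sum of $h_\alpha$ over the roots of $\fp^+$ lies in the center $\fz$ of $\fk$ and is positive on $\fp^+$:
\begin{equation}\label{Z}
Z=\sum_{\alpha\in\fp^+}h_\alpha\in\fz,\qquad \beta(Z)>0\quad\text{for all roots $\beta$ of $\fp^+$}.
\end{equation}

We call the coset \emph{Hermitian symmetric} if $[\fp,\fp]\subset\fk$. This is a property of the pair $(G,K)$. In that case $\fp^+$ is Abelian and irreducible under $K$. These cosets are the complex Grassmannians, the quadrics, $Sp(m)/U(m)$, $SO(2m)/U(m)$, $E_6/Spin(10)\cdot U(1)$ and $E_7/E_6\cdot U(1)$. On them we use the metric in which the root vectors $E_a$, $a=1,\dots,n$, of $\fp^+$ are orthonormal.

With an orthonormal Hermitian basis $T_r$ of $\fk$, the Casimir operator is
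\begin{equation}\label{Cas}
\cC=\tfrac12\{E_a,E_a^\dagger\}+\tfrac12T_rT_r .
\end{equation}
Braces denote anticommutators throughout. On the irreducible $G$-module $V_\lambda$ with highest weight $\lambda$, one has $\cC=\frac12(\lambda,\lambda+2\rho)$, where $\rho$ is half the sum of the positive roots.

\subsection{Bosonic $G/K$ model: non-Abelian magnetic field}

The \emph{isospin space} $(W,\tau)$ is an algebraic orthogonal sum, possibly infinite, of finite-dimensional unitary $K$-modules. It is purely bosonic. An \emph{isospin operator} is a linear map of $W$ that has an adjoint on $W$. If it depends on the point, we require that it and its adjoint send each vector to a smooth function with finitely many components. All operator identities are understood on such functions.

Wave functions are maps $\Psi:G\to W$ with $\Psi(gu)=\tau(u)^{-1}\Psi(g)$ for $u\in K$. Two commuting copies of $\fg$ act on functions on $G$:
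\begin{equation}\label{DL}
D_X\Psi(g)=\frac{d}{dt}\Psi(ge^{tX})\Big|_{t=0},\qquad
L_X\Psi(g)=\frac{d}{dt}\Psi(e^{-tX}g)\Big|_{t=0}.
\end{equation}
Both are extended complex-linearly in $X$. They obey $D_X^\dagger=D_{X^\dagger}$ and $D(\cC)=L(\cC)$. The $L_X$ are the currents of the symmetry group.

For $h\in\fk$ one has $D_h\Psi=-\tau(h)\Psi$. For $X\in\fp$, the $D_X$ are the covariant derivatives of the connection $(g^{-1}dg)_\fk$, whose field strength is
\begin{equation}\label{F}
F(X,X')=-\tau\big([X,X']_\fk\big).
\end{equation}
We call this connection the \emph{background $K$ field}. It is the only invariant connection on $G\to G/K$. Indeed, two such connections differ by a $K$-map $\fp\to\fk$, which vanishes because $\fz$ has no zero weight on $\fp$.

On a Hermitian symmetric space we set $P_a=D_{E_a}$ and $\bP^a=D_{E_a^\dagger}$. The kinetic energy is then
\begin{equation}\label{Hbos}
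\tfrac12\{P_a,\bP^a\}=L(\cC)-\tfrac12\tau(T_r)\tau(T_r).
\end{equation}

\section{N=4 Supersymmetry}

We look for operators $Q^i$ and $\bQ_i=(Q^i)^\dagger$, $i=1,2$, such that
\begin{equation}\label{N4}
\{Q^i,\bQ_j\}=\delta^i_jH,\qquad \{Q^i,Q^j\}=0 .
\end{equation}
In the first two Subsections $M$ may be any K\"ahler manifold.

\subsection{N=4 supersymmetric model: free case}

Let $e_a$ be a local unitary frame of type $(1,0)$, with dual coframe $e^a$. The fermions $\psi^a_i$ and $\bpsi^i_a=(\psi^a_i)^\dagger$ obey $\{\psi^a_i,\bpsi^j_b\}=\delta^a_b\delta^j_i$. They act on differential forms by $\psi_1^a=e^a\wedge$ and $\bpsi^2_a=\bar e^a\wedge$.

The momenta are $P_a=\nabla_{e_a}$ and $\bP^a=-\nabla_{\bar e_a}$. A product of two momenta means the second covariant derivative. The fermions are covariantly constant, so they can always be moved to the left. For fermions $\chi,\chi'$ and momenta or isospin operators $A,B$, we therefore have
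\begin{equation}\label{id}
\{\chi A,\chi'B\}=\tfrac12[\chi,\chi'][A,B]+\tfrac12\{\chi,\chi'\}\{A,B\}.
\end{equation}

The free supercharges are
\begin{equation}\label{Qfree}
Q^i=\bpsi^i_a\bP^a,\qquad \bQ_i=\psi_i^aP_a .
\end{equation}
Thus $\bQ_1=\partial$ and $Q^2=-\bar\partial$, and the relations \eqref{N4} are the K\"ahler identities. Taking the trace over $i=j$ and using \eqref{id} gives
\begin{equation}\label{Hfree}
H=\tfrac12\{P_a,\bP^a\}+\tfrac12S^b_aR_b{}^a,\qquad S^b_a=\tfrac12[\psi^b_i,\bpsi^i_a].
\end{equation}
Here $R_b{}^a=[P_b,\bP^a]$ is the Riemann curvature acting on forms.

\subsection{N=4 supersymmetric model: general interaction}

Now let the forms take values in an isospin bundle, and include some unitary connection on this bundle in $\nabla$. We consider all supercharges with the same momentum dependence as \eqref{Qfree}:
\begin{equation}\label{Qgen}
Q^i=\bpsi^i_a\bP^a+B^i .
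\end{equation}
The $B^i$ are arbitrary odd polynomials in the fermions, whose coefficients are point-dependent isospin operators. Neither $R$-symmetry nor invariance under isometries is assumed.

The terms of \eqref{N4} of first order in the momenta require
\begin{equation}\label{first}
\{\bpsi^i_a,B^j\}+\{\bpsi^j_a,B^i\}=0,\qquad \{\psi^a_j,B^i\}=\delta^i_j\,A^a
\end{equation}
for some operators $A^a$. On antisymmetrically ordered odd polynomials, the anticommutator with a fermion is the derivative with respect to its conjugate. Hence $B^1$ contains only $\bpsi^1,\psi_2$, and $B^2$ contains only $\bpsi^2,\psi_1$. The remaining relations are
\[
\{\psi_1^a,B^1\}=\{\psi_2^a,B^2\}=A^a,\qquad
\{\bpsi^2_a,B^1\}=-\{\bpsi^1_a,B^2\}\equiv\theta_a .
\]
Each equates polynomials in disjoint sets of fermions. So $A^a$ and $\theta_a$ contain no fermions, and the $B^i$ are linear. Absorbing $A^a$ and its adjoint into the connection, we obtain
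\begin{equation}\label{Q}
Q^i=\bpsi^i_a\bP^a+\eps^{ij}\psi^a_j\theta_a,\qquad
\bQ_i=\psi^a_iP_a+\eps^{ij}\bpsi^j_a\bth^a ,
\end{equation}
where $\bth^a=\theta_a^\dagger$ and $\eps^{12}=1$. The connection in \eqref{Q} is uniquely determined by the supercharges. It is the gauge field of the model.

Write $[P_b,\bP^a]=R_b{}^a+F_b{}^a$, with $F$ the gauge field strength. From \eqref{id} and the free algebra we find
\begin{align}
\{Q^i,Q^j\}={}&\bpsi^i_a\bpsi^j_b[\bP^a,\bP^b]
+\big(\eps^{jl}\bpsi^i_a+\eps^{il}\bpsi^j_a\big)\psi^b_l[\bP^a,\theta_b]\nonumber\\
&+\eps^{il}\eps^{jm}\psi^a_l\psi^b_m[\theta_a,\theta_b],\label{QQ}\\
\{Q^i,\bQ_j\}={}&\delta^i_j\Big(\tfrac12\{P_a,\bP^a\}+\tfrac12\{\theta_a,\bth^a\}
+\tfrac12S^b_aR_b{}^a+S^b_a[\theta_b,\bth^a]\Big)\nonumber\\
&+\tfrac12[\psi^b_j,\bpsi^i_a]\big(F_b{}^a-[\theta_b,\bth^a]\big)\nonumber\\
&+\eps^{il}\psi^a_j\psi^b_l[P_a,\theta_b]+\eps^{jl}\bpsi^i_a\bpsi^l_b[\bP^a,\bth^b].\label{QbQ}
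\end{align}
The Riemann tensor has type $(1,1)$, so it does not contribute to $[\bP^a,\bP^b]$. Setting to zero the coefficients of the independent fermionic monomials in $\{Q^1,Q^1\}$ and $\{Q^1,\bQ_2\}$ gives
\begin{equation}\label{HS}
\begin{gathered}
{}[\bP^a,\bP^b]=0,\qquad [\bP^a,\theta_b]=0,\qquad [\theta_a,\theta_b]=0,\\
[P_a,\theta_b]=[P_b,\theta_a],\qquad F_b{}^a=[\theta_b,\bth^a].
\end{gathered}
\end{equation}
Conversely, these equations reduce \eqref{QQ} and \eqref{QbQ} to \eqref{N4}, with
\begin{equation}\label{H}
\begin{split}
H={}&\tfrac12\{P_a,\bP^a\}+\tfrac12\{\theta_a,\bth^a\}+S^b_a\big(F_b{}^a+\tfrac12R_b{}^a\big)\\
&+\big(\psi_1^a\psi_2^b[P_a,\theta_b]+\text{h.c.}\big).
\end{split}
\end{equation}
Thus \emph{the operators \eqref{Qgen} form the $N=4$ algebra if and only if they have the form \eqref{Q} and the Hitchin--Simpson equations \eqref{HS} hold.}

\subsection{N=4 supersymmetric model: Hermitian symmetric spaces}

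Let $G/K$ be Hermitian symmetric, and let $G^*\subset G_{\mathbb C}$ be the dual non-compact real form, with maximal compact subgroup $K$. For $\CP^n$ this is $SU(1,n)$. We call $W$ a \emph{unitary $G^*$-module} if $\tau$ is extended to a representation $\pi$ of $\fg$ on $W$ with
\begin{equation}\label{unit}
\pi(X)^\dagger=-\pi(X^\dagger),\qquad X\in\fp .
\end{equation}
By Harish-Chandra's theory, the irreducible ones are the spaces of $K$-finite vectors of the irreducible unitary representations of $G^*$. They contain each $K$-type finitely many times \cite[Ch.~0]{BW}.

We take the background $K$ field and put
\begin{equation}\label{model}
\theta_a=\pi(E_a),\qquad \bth^a=-\pi(E_a^\dagger).
\end{equation}
We will show that \emph{for every unitary $G^*$-module the supercharges \eqref{Q}, \eqref{model} form the $N=4$ algebra and commute with all currents $L_X$, and that}
\begin{equation}\label{main}
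H=L(\cC)-\pi(\cC).
\end{equation}

On a symmetric space the Levi-Civita connection is induced by the $K$-connection. The states are therefore equivariant maps $G\to\cF\otimes W$, where $\cF=\Lambda\fp^*$ is the fermionic Fock space, and $P_a=D_{E_a}$, $\bP^a=D_{E_a^\dagger}$. The algebra $\fk$ acts on $\cF$ by
\begin{equation}\label{sigma}
\sigma(h)=-(\ad h)^a{}_b\,S^b_a,\qquad [h,E_b]=(\ad h)^a{}_bE_a .
\end{equation}
Indeed, this operator rotates the fermions correctly and annihilates the form $1$.

The map $E_a\mapsto\theta_a$ is constant on $G$ and $K$-equivariant. Hence the supercharges are globally defined and commute with the $L_X$. The derivatives of $\theta$ vanish, and $\fp^\pm$ are Abelian. This gives the first four equations in \eqref{HS}. The last one follows from \eqref{F}:
\[
[\theta_b,\bth^a]=-\pi\big([E_b,E_a^\dagger]\big)=F_b{}^a .
\]

It remains to evaluate \eqref{H}. Write $\sigma_r=\sigma(T_r)$ and $\tau_r=\tau(T_r)$. Invariance of the bilinear form gives $[E_b,E_a^\dagger]=(\ad T_r)^a{}_bT_r$. Formula \eqref{F} applies to both $\tau$ and $\sigma$, so \eqref{sigma} yields
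\begin{equation}
S^b_aF_b{}^a=\sigma_r\tau_r,\qquad S^b_aR_b{}^a=\sigma_r\sigma_r .
\end{equation}
From \eqref{Hbos}, with $\tau$ replaced by $\sigma+\tau$, and from \eqref{Cas} we get
\begin{equation}
\begin{split}
\tfrac12\{P_a,\bP^a\}&=L(\cC)-\tfrac12(\sigma_r+\tau_r)(\sigma_r+\tau_r),\\
\tfrac12\{\theta_a,\bth^a\}&=-\pi(\cC)+\tfrac12\tau_r\tau_r .
\end{split}
\end{equation}
All terms with $\sigma_r$ and $\tau_r$ cancel in \eqref{H}, which proves \eqref{main}.

The calculation uses only the commutation relations, the Leibniz rule and the free algebra, so it also holds for Poisson brackets. For $G=SU(n+1)$ it gives, up to conventions, the supercharges of \cite{BKS} and the main result of \cite{BKKS}, whose $su(1,n)$ Casimir operator is our $-\pi(\cC)$.

\section{N=4 Supersymmetry: uniqueness}

Now take any coset of Section 2.1, with any invariant K\"ahler metric. Consider supercharges \eqref{Qgen} that obey \eqref{N4} and whose gauge field is the background $K$ field.

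The one-form $\theta$ defines isospin operators $\theta(X)$ that are linear in $X\in\fp^+$ and may depend on $g\in G$. Let $h\in\fk$, $X,X'\in\fp^+$ and $Y\in\fp^-$. The $K$-equivariance of $\theta$, and the second equation in \eqref{HS}, which says that $\theta$ is holomorphic, read
\begin{equation}\label{lin}
D_h\theta(X)=\theta([h,X])-[\tau(h),\theta(X)],\qquad
D_Y\theta(X)=\theta\big([Y,X]_{\fp^+}\big).
\end{equation}
The algebraic equations in \eqref{HS} become
\begin{equation}\label{quad}
[\theta(X),\theta(X')]=0,\qquad [\theta(X),\theta(Y^\dagger)^\dagger]=-\tau\big([X,Y]_\fk\big).
\end{equation}
The Jacobi identity for $\theta(X)$, $\theta(X')$ and $\theta(Y^\dagger)^\dagger$ then gives a condition that is \emph{linear} in $\theta$:
\begin{equation}\label{Jac}
\big[\tau([X,Y]_\fk),\theta(X')\big]=\big[\tau([X',Y]_\fk),\theta(X)\big].
\end{equation}
Linearity lets us work with finite-dimensional blocks of $\theta$, even though $\theta$ itself may be unbounded.

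\subsection{Non-symmetric cosets}

We first prove that \emph{if $G/K$ is not Hermitian symmetric, then $\theta=0$ and $\tau$ is trivial.}

Decompose $\fp^+=\bigoplus_\xi\fp_\xi$ into weight spaces of $\fz$. There are at least two weights, since a single weight would give $[\fp,\fp]\subset\fk$.

Each weight $\eta$ is a linear combination of the others. If not, some $h\in\fz$ has $\eta(h)=1$ and $\xi(h)=0$ for all $\xi\neq\eta$. The space $[\fp_{\pm\xi},\fp_\eta]$ then has $h$-eigenvalue $1$, so it lies in $\fp_\eta$. Its $\fz$-weight is $\eta\pm\xi\ne\eta$, so it vanishes. The same holds with $\fp_{-\eta}$ in place of $\fp_\eta$. The subalgebra generated by $\fp_{\pm\eta}$ is thus a nonzero ideal commuting with $\fp_\xi$. This is impossible in a simple algebra.

Let $Z_\xi$ be the sum of $h_\alpha$ over the roots of $\fp_\xi$. It is $K$-invariant, so it lies in $\fz$, and
\[
(Z_\xi,h)=\xi(h)\dim\fp_\xi,\qquad h\in\fz .
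\]
Hence each $Z_\eta$ is a linear combination of the other $Z_\xi$.

In \eqref{Jac} take $X=E_\alpha\in\fp_\xi$, $Y=E_{-\alpha}$ and $X'\in\fp_\eta$ with $\eta\neq\xi$. The right-hand side vanishes, because $[X',Y]$ has nonzero $\fz$-weight. So $\theta(X')$ commutes with $\tau(Z_\xi)$ for all $\xi\ne\eta$, and therefore also for $\xi=\eta$. Summing over $\xi$ and using \eqref{lin}, we obtain for every root $\beta$ of $\fp^+$
\begin{equation}
[\tau(Z),\theta(E_\beta)]=0,\qquad D_Z\theta(E_\beta)=\beta(Z)\,\theta(E_\beta).
\end{equation}

Suppose that $\theta\neq0$. Among the roots with $\theta(E_\beta)\not\equiv0$, choose one with the smallest $\beta(Z)$. The second equation in \eqref{lin} then gives $D_Y\theta(E_\beta)=0$ for all $Y\in\fp^-$. Any matrix element $f$ of $\theta(E_\beta)$ therefore satisfies, in $L^2(G)$,
\begin{equation}
0=\sum_{\alpha\in\fp^+}\|D_{E_{-\alpha}}f\|^2
=\sum_{\alpha\in\fp^+}\|D_{E_\alpha}f\|^2+\beta(Z)\|f\|^2 .
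\end{equation}
By \eqref{Z}, $f=0$, which is a contradiction.

So $\theta=0$, and \eqref{quad} shows that $\tau$ vanishes on $[\fp^+,\fp^-]_\fk$. This space is all of $\fk$, because $\fp+[\fp,\fp]$ is an ideal of $\fg$. Since $K$ is connected, $\tau$ is trivial.

Together with Section 3.3, this shows that \emph{a non-trivial $N=4$ coupling \eqref{Qgen} to the background $K$ field exists if and only if $G/K$ is Hermitian symmetric.} For $Sp(k+1)/U(1)\times Sp(k)$ with $k\geq1$, the space $\fp^+=\mathbb C^{2k}\oplus\mathbb C$ is a Heisenberg algebra. The background proposed in \cite{BKKS} therefore has no such extension, whatever the isospin space.

\subsection{Symmetric spaces}

Let $G/K$ be Hermitian symmetric. We prove that \emph{the system coincides with \eqref{model}, for some unitary $G^*$-module, in each of the following cases:}
\begin{itemize}
\item[(a)] $G/K\neq\CP^n$, \emph{with no further assumption;}
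\item[(b)] $G/K=\CP^n$, $n\geq2$, \emph{and $H$ commutes with the $u(n)$ currents $L_h$, $h\in\fk$;}
\item[(c)] $G/K=\CP^1$, \emph{and $H$ commutes with all $L_X$.}
\end{itemize}

It is enough to show that $\theta$ is constant on $G$. Indeed, define $\pi(h)=\tau(h)$, $\pi(X)=\theta(X)$ and $\pi(X^\dagger)=-\theta(X)^\dagger$. For constant $\theta$, the first equation in \eqref{lin} and the equations \eqref{quad}, with their adjoints, are exactly the commutation relations of $\fg$.

Fix finite-dimensional $K$-submodules $W',W''\subset W$, and consider the block of $\theta$ that maps $W'$ to $W''$. It takes values in the $K$-submodule of $\Hom\big(\fp^+,\Hom(W',W'')\big)$ defined by \eqref{Jac}. Split this submodule into irreducible summands, and let $\theta^\nu$ be the component in a summand of highest weight $\nu$.

By \eqref{lin}, the function $\theta^\nu$ is $K$-equivariant and $D_Y\theta^\nu=0$ for $Y\in\fp^-$. The Borel--Weil theorem \cite{Bott} says that such functions form the $G$-module $V_\nu$ if $\nu$ is dominant for $\fg$, and vanish otherwise. For $\nu=0$ they are constant. We must therefore exclude the components with dominant $\nu\neq0$.

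Let $\varphi$ be the highest vector of such a summand. As a map from $\fp^+$ to $\Hom(W',W'')$, it commutes with the raising operators of $\fk$, and $\varphi(E_\alpha)$ has weight $\nu+\alpha$. Let $\beta$ be the simple root in $\fp^+$ and $\gamma$ the highest root of $\fg$. They are the lowest and highest weights of $\fp^+$. Raising operators generate $\fp^+$ from $E_\beta$, so $\varphi(E_\beta)\neq0$. Condition \eqref{Jac} with $X=E_\gamma$, $X'=E_\beta$ and $Y=E_{-\gamma}$ or $Y=E_{-\beta}$ gives
\begin{align}
(\nu+\beta,\gamma)\,\varphi(E_\beta)&=[E_\beta,E_{-\gamma}]\cdot\varphi(E_\gamma),\label{w1}\\
[E_\gamma,E_{-\beta}]\cdot\varphi(E_\beta)&=(\nu+\gamma,\beta)\,\varphi(E_\gamma).\label{w2}
\end{align}

In case (a) we have $(\beta,\gamma)=0$. This is read off from the extended Dynkin diagrams: the node $\beta$, which has coefficient one in $\gamma$, is joined to the affine node only when it is an end node of $A_n$. Since $\beta+\gamma$ is not a root, neither is $\beta-\gamma$. Equation \eqref{w1} then gives $(\nu,\gamma)=0$. As $\nu$ is dominant and $\gamma$ contains every simple root, $\nu=0$. This proves (a).

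In cases (b) and (c), let $G'$ be the assumed symmetry group, $K$ or $G$ respectively. The only term of \eqref{H} that raises the fermion number $S^a_a$ by two is $\psi_1^a\psi_2^b[P_a,\theta_b]$. Hence the functions $D_{E_a}\theta^\nu$ are left $G'$-invariant. For $u\in G'$, the difference $\theta^\nu(ug)-\theta^\nu(g)$ is thus annihilated by $D_X$ for all $X\in\fp$. It is constant, because $\fp$ generates $\fg$. For $\nu\neq0$, equivariance forces this constant to vanish. So $\theta^\nu$ is a $G'$-invariant vector of $V_\nu$, which settles (c).

In case (b), a nonzero $U(n)$-invariant vector exists in $V_\nu$ only if $\nu=m\gamma$, by the branching rule from $SU(n+1)$ to $U(n)$. In matrix units $\me_{AB}$, with indices ordered as $1,\dots,n,0$, we have $E_\gamma=\me_{10}$, $E_\beta=\me_{n0}$ and $(\beta,\gamma)=1$. The left-hand side of \eqref{w1} is nonzero, so $\varphi(E_\gamma)\neq0$. The left-hand side of \eqref{w2} equals $\me_{1n}\cdot\varphi(\me_{n0})=\varphi(E_\gamma)$. Hence $1=(\nu+\gamma,\beta)=m+1$, so $m=0$. This proves (b).

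Thus in case (a) the whole symmetry group is a consequence of supersymmetry. In case (b), supersymmetry enlarges $U(n)$ to $SU(n+1)$. In all three cases a non-trivial isospin space is infinite-dimensional, since $G^*$ is simple and non-compact.

\section{N=4 Supersymmetry: quantum spectrum}

We now solve the model \eqref{model} for an irreducible unitary $G^*$-module $W$. The operator $\pi(\cC)$ is then a number, which we denote by $c_W$.

\subsection{Energy levels and hidden symmetries}

By the Peter--Weyl theorem, the Hilbert space is the completed sum
\begin{equation}\label{PW}
\bigoplus_\lambda V_\lambda\otimes\cM_\lambda,\qquad \cM_\lambda=\Hom_K(V_\lambda,\cF\otimes W).
\end{equation}
The vector $v\otimes\phi$ corresponds to the wave function $\Psi(g)=\phi(g^{-1}v)$. Each $\cM_\lambda$ has finite dimension $m_\lambda$, because the $K$-types of $W$ have finite multiplicities. By \eqref{main}, \emph{the summand labeled by $\lambda$ consists of $m_\lambda\dim V_\lambda$ states with energy}
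\begin{equation}\label{E}
\mathcal E_\lambda=\tfrac12(\lambda,\lambda+2\rho)-c_W .
\end{equation}
In particular, $H$ is essentially self-adjoint and has discrete spectrum.

The multiplicities $m_\lambda$ come from additional integrals of motion. By \eqref{main}, every $K$-invariant polynomial in the $D_X$, the $\pi(X)$ and the fermions commutes with $H$ and with the currents $L_X$. For example, the two terms of each supercharge \eqref{Q} are separately conserved. In fact, \emph{these integrals realize every linear operator on $\cM_\lambda$.}

The proof is a standard density argument, as in \cite{LM}. The polynomials, invariant or not, act irreducibly on $V_\lambda^*\otimes\cF\otimes W$, with scalar commutant. By Jacobson's density theorem, any operator on the finite-dimensional subspace $\cM_\lambda$ is the restriction of such a polynomial. Since $\cM_\lambda$ consists of $K$-invariant vectors, averaging the polynomial over $K$ does not change this restriction.

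\subsection{Supersymmetric vacua}

Consider the supercharge
\begin{equation}\label{d}
d=\bQ_1-Q^2=\psi_1^a\big(D_{E_a}+\pi(E_a)\big)-\bpsi^2_a\big(D_{E_a^\dagger}+\pi(E_a^\dagger)\big).
\end{equation}
It obeys $d^2=0$ and $\{d,d^\dagger\}=2H$. The fermions $\psi^a_1$ and $\bpsi^2_a$ multiply by the basis of $\fp^*$ dual to $E_a$ and $-E_a^\dagger$. So on
\[
\cM_\lambda=\Hom_K(\Lambda\fp,V_\lambda^*\otimes W)
\]
the operator $d$ is the differential of relative Lie algebra cohomology. The usual term with structure constants is absent because $[\fp,\fp]\subset\fk$. Finite-dimensional Hodge theory now identifies the zero-energy forms of degree $j$:
\begin{equation}\label{vac}
(\ker H)^j\cong\bigoplus_\lambda V_\lambda\otimes H^j(\fg,K;V_\lambda^*\otimes W).
\end{equation}

This cohomology is known. For a Hermitian element $x$ of the Cartan subalgebra, let $\fl_x$ be its centralizer in $\fg$. Let $\fu_x$ be the sum of the root spaces with $\alpha(x)>0$, and put $r=\dim(\fu_x\cap\fp)$. We use the following results of Vogan and Zuckerman \cite[Theorems 5.5, 5.6]{VZ}; unitarity was proved in \cite{V}.
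\begin{itemize}
\item Suppose that the vectors of $V_\lambda$ annihilated by $\fu_x$ form a line. Then there is an irreducible unitary module $A(x,\lambda)$, usually written $A_{\mathfrak q}(\lambda)$ with $\mathfrak q=\fl_x+\fu_x$, for which
\begin{equation}\label{VZ}
H^j\big(\fg,K;V_\lambda^*\otimes A(x,\lambda)\big)\cong
\Hom_{\fl_x\cap\fk}\big(\Lambda^{j-r}(\fl_x\cap\fp),\mathbb C\big).
\end{equation}
Its cohomology with coefficients in any other $V_\mu^*$ vanishes.
\item Every irreducible unitary $W$ with $H^*(\fg,K;V_\lambda^*\otimes W)\neq0$ is some $A(x,\lambda)$.
\end{itemize}

Let $G_x$ be the centralizer of $x$ in $G$. The right-hand side of \eqref{VZ} is the de Rham cohomology $H^{j-r}(M_x)$ of the compact Hermitian symmetric subspace $M_x=G_x/(G_x\cap K)$, which may be a point. This cohomology lies in even degrees.

Combining this with \eqref{vac}, we conclude that \emph{supersymmetry is unbroken if and only if $W=A(x,\lambda)$ for some $x$ and $\lambda$, and in that case}
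\begin{equation}\label{index}
\ker H\cong V_\lambda\otimes H^*(M_x),\qquad
\operatorname{Tr}_{\ker H}(-1)^{\deg}=(-1)^r\chi(M_x)\dim V_\lambda .
\end{equation}
Here $\chi$ is the Euler characteristic. All vacua have the same parity, so supersymmetry is broken exactly when the Witten index vanishes. Taking $x$ regular shows that every irreducible representation of $G$ is the full vacuum space of one of the models.

\subsection{$\CP^n$ model with oscillator isospin}

Finally, we make the solution explicit for the model of \cite{BKS,BKKS}, with the currents built from $n+1$ bosonic oscillators:
\begin{equation}
\begin{aligned}
\pi(\me_{ab})&=b_a^\dagger b_b,& \pi(\me_{a0})&=b_a^\dagger b_0^\dagger,\\
\pi(\me_{0a})&=-b_ab_0,& \pi(\me_{00})&=-b_0b_0^\dagger .
\end{aligned}
\end{equation}
This is a representation of $gl(n+1)$ in which the unit matrix acts as $-\kappa$, where $\kappa=b_0b_0^\dagger-b_a^\dagger b_a$. Fixing $\kappa\in\mathbb Z$ gives the irreducible ladder module $W_\kappa$ of $SU(1,n)$. Under $U(n)$ it is the sum of $\operatorname{Sym}^j\mathbb C^n$ over $j\geq j_0=\max(0,1-\kappa)$.

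The center of $SU(n+1)$ must act in the same way on $V_\lambda$ and $W_\kappa$. We can therefore label the levels by integers $\lambda_1\geq\dots\geq\lambda_{n+1}$ with sum $-\kappa$. On $\operatorname{Sym}^j\mathbb C^n$ one finds
\begin{align*}
\pi(\me_{AB})\pi(\me_{BA})&=j(j+n-1)+(j+\kappa)^2-j(j+\kappa-1)-(j+n)(j+\kappa)\\
&=\kappa(\kappa-n).
\end{align*}
The trace parts of the two Casimir operators cancel, so \eqref{E} becomes
\begin{equation}\label{ECP}
\mathcal E_\lambda=\frac12\sum_{l=1}^{n+1}\lambda_l(\lambda_l+n+2-2l)-\frac12\kappa(\kappa-n).
\end{equation}

Since $\cF\cong(\Lambda\mathbb C^n)^*\otimes\Lambda\mathbb C^n$, we have
\[
\cM_\lambda=\Hom_{U(n)}(V_\lambda\otimes\Lambda\mathbb C^n,\,W_\kappa\otimes\Lambda\mathbb C^n).
\]
The module $V_\lambda$ contains exactly the $U(n)$-types $\mu$ with $\lambda_{a+1}\leq\mu_a\leq\lambda_a$, each once. By Pieri's rule, $\mu\otimes\Lambda\mathbb C^n$ contains exactly the dominant $\nu$ with all $\nu_a-\mu_a\in\{0,1\}$, each once. Let $I_a$ be the indicator function of $[\lambda_{a+1},\lambda_a]$. Let $J_1$ be that of $[j_0,\infty)$, and $J_a$, for $a\geq2$, that of $\{0\}$. Then
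\begin{equation}\label{m}
m_\lambda=\sum_{\nu_1\geq\dots\geq\nu_n}\ \prod_{a=1}^n
\big[I_a(\nu_a)+I_a(\nu_a-1)\big]\big[J_a(\nu_a)+J_a(\nu_a-1)\big].
\end{equation}
Formulas \eqref{ECP} and \eqref{m} give the whole spectrum. There are three regimes for the ground state.

For $\kappa\geq n+1$, the weight $\lambda=(-1,\dots,-1,n-\kappa)$ has zero energy. Only $\nu=0$ contributes to \eqref{m}, so $m_\lambda=1$.

For $\kappa\leq0$, the weight $\lambda=(-\kappa,0,\dots,0)$ has zero energy. The contributing weights are $\nu=(1-\kappa,1^s,0^{n-1-s})$ with $0\leq s\leq n-1$, where exponents denote repetition. Each contributes one, so $m_\lambda=n$. In both of these regimes, \eqref{index} shows that no other $\lambda$ gives vacua.

For $1\leq\kappa\leq n$, consider the minuscule weight $\lambda=(0^{n+1-\kappa},(-1)^\kappa)$. Every other dominant weight with the same sum exceeds it by a sum of positive roots, and so has larger energy. Formula \eqref{ECP} gives $\mathcal E_\lambda=\kappa(n+1-\kappa)$. The contributing weights are $\nu=(1^s,0^{n-s})$ with $0\leq s\leq n+1-\kappa$. The two extreme values of $s$ contribute $2$ each and the others contribute $4$ each, so $m_\lambda=4(n+1-\kappa)$.

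Multiplying by $\dim V_\lambda$, we arrive at the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
charge & ground state energy & number of ground states\\ \hline
$\kappa\leq0$ & $0$ & $n\binom{n-\kappa}{n}$\\
$1\leq\kappa\leq n$ & $\kappa(n+1-\kappa)$ & $4(n+1-\kappa)\binom{n+1}{\kappa}$\\
$\kappa\geq n+1$ & $0$ & $\binom{\kappa-1}{n}$
\end{tabular}
\end{center}
Thus supersymmetry is spontaneously broken for exactly $n$ values of the charge.

\section{Conclusion}

We have shown that the structure found in \cite{BKKS} for classical mechanics on $\CP^n$ holds in the quantum theory on every irreducible compact Hermitian symmetric space. No other compact K\"ahler coset of a simple group admits an $N=4$ coupling of this kind to its background $K$ field. Away from $\CP^n$, the superalgebra alone implies the $G$ invariance, the non-compact isospin algebra and the Casimir form of the Hamiltonian. The Casimir form then gives all energy levels and identifies the vacua with relative Lie algebra cohomology.

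The classification concerns the Poincar\'e superalgebra \eqref{N4}, bosonic isospin, and supercharges with the standard momentum dependence \eqref{Qgen}. It does not exclude $su(2|1)$ models \cite{INSS}, $N=2$ models such as that of \cite{KKL}, or models based on other multiplets. On $\CP^n$, we have not determined whether the symmetry assumption on $H$ in Section 4.2 can be dropped.

A natural next step is to fill the vacua \eqref{index} with many particles and to compare the resulting droplets with the quantum Hall states of \cite{KN}.

\begin{thebibliography}{99}

\bibitem{Z} B.~Zumino, \emph{Supersymmetry and K\"ahler manifolds}, Phys. Lett. B87 (1979) 203.

\bibitem{BN} S.~Bellucci, A.~Nersessian, \emph{A note on N=4 supersymmetric mechanics on K\"ahler manifolds}, Phys. Rev. D64 (2001) 021702, arXiv:hep-th/0101065.

\bibitem{FKS} J.M.~Figueroa-O'Farrill, C.~K\"ohl, B.~Spence, \emph{Supersymmetry and the cohomology of (hyper)K\"ahler manifolds}, arXiv:hep-th/9705161.

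\bibitem{KN} D.~Karabali, V.P.~Nair, \emph{Quantum Hall effect in higher dimensions}, Nucl. Phys. B641 (2002) 533, arXiv:hep-th/0203264.

\bibitem{BK} D.~Bykov, V.~Krivorol, \emph{An excursion into Grassmannian spectra}, arXiv:2611.04613.

\bibitem{INSS} E.~Ivanov, A.~Nersessian, S.~Sidorov, H.~Shmavonyan, \emph{Symmetries of deformed supersymmetric mechanics on K\"ahler manifolds}, arXiv:1911.06290.

\bibitem{BKS} S.~Bellucci, S.~Krivonos, A.~Sutulin, \emph{$CP^n$ supersymmetric mechanics in $U(n)$ background gauge fields}, Phys. Rev. D84 (2011) 065033, arXiv:1106.2435.

\bibitem{BKKS} S.~Bellucci, N.~Kozyrev, S.~Krivonos, A.~Sutulin, \emph{Symmetries of $N=4$ supersymmetric $\CP^n$ mechanics}, arXiv:1206.0175.

\bibitem{BKKS1} S.~Bellucci, N.~Kozyrev, S.~Krivonos, A.~Sutulin, \emph{$N=4$ chiral supermultiplet interacting with a magnetic field}, arXiv:1112.0763.

\bibitem{Sid} S.~Sidorov, \emph{$SU(2|1)$ supersymmetric spinning models of chiral superfields}, arXiv:2003.01023.

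\bibitem{Hit} N.J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987) 59.

\bibitem{Sim} C.T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992) 5.

\bibitem{CV} S.~Cecotti, C.~Vafa, \emph{Topological anti-topological fusion}, Nucl. Phys. B367 (1991) 359.

\bibitem{ST} J.~Sonner, D.~Tong, \emph{Berry phase and supersymmetry}, arXiv:0810.1280.

\bibitem{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem{VZ} D.A.~Vogan, G.J.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984) 51.

\bibitem{V} D.A.~Vogan, \emph{Unitarizability of certain series of representations}, Ann. Math. 120 (1984) 141.

\bibitem{BR} I.~Biswas, S.~Rayan, \emph{Homogeneous Higgs and co-Higgs bundles on Hermitian symmetric spaces}, arXiv:1910.12365.

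\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. Math. 66 (1957) 203.

\bibitem{LM} J.~Lepowsky, G.W.~McCollum, \emph{On the determination of irreducible modules by restriction to a subalgebra}, Trans. Amer. Math. Soc. 176 (1973) 45.

\bibitem{KKL} N.~Kozyrev, S.~Krivonos, O.~Lechtenfeld, \emph{$N=2$ supersymmetric $S^2\to\CP^3\to S^4$ fibration viewed as superparticle mechanics}, arXiv:1210.4587.

\end{thebibliography}

\end{document}
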